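\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\lp}{l_{\rm P}}
\begin{document}

\title{\LARGE\bf Minimal length and redshift\\[2mm]
\rm\normalsize\em A sharp form of the Planck bound on localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In 1936 Bronstein observed that a test body cannot be both very small and very heavy, so that gravity limits what can be measured \cite{bronstein}. The observation has since become a three-line argument, which Rovelli uses to motivate a granular picture of space \cite{rovelli}. Confining a particle to a region of size $x$ costs an energy $\hbar/x$ (we set $c=1$). This energy makes a black hole unless $G\hbar/x<x$. Hence $x>\lp=\sqrt{\hbar G}$.

The first step is borrowed from flat space and the second from the hoop conjecture. Neither is under control once the particle curves the geometry that determines its own wave function. Later work has closed part of this gap. Tomassini and Viaggiu treat non-spherical regions, but assume a conjectured criterion for collapse \cite{tv}. The closest theorem is due to Doplicher, Morsella and Pinamonti \cite{dmp}, who derive a trapped surface from the exact Raychaudhuri equation. They assume spherical symmetry and compute the wave function on the unperturbed metric.

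Here we treat scalar particles with their full back-reaction on a classical metric, and assume no criterion for collapse. Suppose that $N$ quanta are enclosed by a surface of area $4\pi x^2$. Put
\[
\eta=N\lp^2/x^2,
\]
and let $j_0=2.4048\ldots$ be the first zero of the Bessel function $J_0$. The traditional claim is $\eta\lesssim1$. Under the energy conditions stated below, we prove the following.
\begin{itemize}
\item In a spherical spacetime, static or not, light leaving the center reaches infinity, if at all, with a redshift $1+z_\infty\ge e^{4j_0\eta}$. This is a special case of a focusing bound that needs no symmetry.
\item In a static spacetime, a box of \emph{any shape} with $\eta\ge1$ requires a redshift $1+z\ge e^{2j_0\eta}/(300\eta)$ across the laboratory. A bound with a smaller exponent holds without walls.
\item The exponents $4j_0$ and $2j_0$ are optimal. They are approached by smooth, static, geodesically complete spacetimes that obey the dominant energy condition. Thus $\eta$ can be arbitrarily large, and no black hole need form.
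\item The smallest static spherical box for one particle of mass $m\ll m_{\rm P}=\hbar/\lp$ has
\[
x_{\min}\sim \lp\sqrt{\frac{2j_0}{\ln(m_{\rm P}/m)}}\,.
\]
\end{itemize}

\section{Localized quanta}

We describe $N$ spinless quanta in a common mode by a complex wave function $\phi$, with $\Box\phi=W\phi$. The real function $W$ equals $(m/\hbar)^2$ for free particles, and may also contain a trapping potential. The stress tensor is
\[
T^\phi_{ab}=2\,{\rm Re}(\nabla_a\bar\phi\,\nabla_b\phi)-g_{ab}\big(\nabla^c\bar\phi\,\nabla_c\phi+W|\phi|^2\big).
\]
This is the normal-ordered expectation value in the $N$-particle state, as in the theory of boson stars \cite{rb}. The metric is smooth and solves
\[
G_{ab}=8\pi G\,(T^\phi_{ab}+T^{\rm app}_{ab}).
\]
The \emph{apparatus} $T^{\rm app}$ comprises every other source. We assume throughout that it obeys the null energy condition. At a hard wall $\phi$ vanishes, and it is continued by zero.

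In terms of $\psi=\sqrt{8\pi G}\,\phi$, the particle current and the energy condition read
\begin{equation}\label{basic}
\mathcal J_a=\frac{{\rm Im}(\bar\psi\nabla_a\psi)}{4\pi\lp^2},\qquad
R_{ab}k^ak^b\ge 2|k^a\nabla_a\psi|^2\quad(k\ \text{null}).
\end{equation}
Planck's constant enters through the normalization: the flux of $\mathcal J$ is $N$.

\subsection{Focusing}

Particles that cross a beam of light focus it by a definite amount. Take a generator of a null hypersurface, with future-directed affine parameter $\lambda$ and transverse area element proportional to $r^2$. Put $p=dr/d\lambda$. The Raychaudhuri equation and (\ref{basic}) give $dp/d\lambda\le-r|d\psi/d\lambda|^2$, so $p$ never increases. Where $p>0$, set $s=-\ln p$. Then
\begin{equation}\label{ray}
s'\ge\frac{r}{r'}\,|\psi'|^2
\end{equation}
in any increasing parameter. Define the flux along the ray by
\[
I=-\int r^2\,{\rm Im}(\bar\psi\,d\psi).
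\]

\begin{lemma}
Suppose that $p>0$, $r\le1$ and (\ref{ray}) hold from a point $1$ to a later point $2$. For $0<j<j_0$, the flux between these points obeys
\begin{equation}\label{lemma}
4jI\le\ln\frac{p_1}{p_2}+\frac{7\,r_2^4\,|\psi_2|^2}{j_0-j}.
\end{equation}
\end{lemma}

\begin{proof}
On $[0,j_0)$ the function $b(\xi)=\xi J_1(\xi)/J_0(\xi)$ is nonnegative and satisfies $db/d\xi=\xi+b^2/\xi$. Take $\xi=jr^2$. By (\ref{ray}),
\begin{align*}
\big(\tfrac12s+b|\psi|^2\big)'
&\ge\frac{\xi}{\xi'}|\psi'|^2+\xi'\Big(\xi+\frac{b^2}{\xi}\Big)|\psi|^2+2b\,{\rm Re}(\bar\psi\psi')\\
&=\frac{\xi}{\xi'}\Big|\psi'+\xi'\Big(\frac b\xi+i\Big)\psi\Big|^2-2jr^2\,{\rm Im}(\bar\psi\psi').
\end{align*}
Integration gives $4jI\le\ln(p_1/p_2)+2b(jr_2^2)|\psi_2|^2$. In terms of the positive zeros $j_n$ of $J_0$, one has $b(\xi)=\sum_n2\xi^2/(j_n^2-\xi^2)$ and $\sum_nj_n^{-2}=1/4$. Hence
\[
2b(jr^2)\le\frac{r^4j^2}{1-j^2/j_0^2}\le\frac{j_0^3\,r^4}{2(j_0-j)},
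\]
and $j_0^3<14$.
\end{proof}

Now let an observer emit a flash. Let $S$ be a cross-section of its light cone, of area $4\pi x^2$, reached before any caustic or crossing of rays. Write the area element of the cone as $D^2d\Omega$, with $d\Omega$ the solid angle at emission, and normalize $\lambda$ so that $dD/d\lambda=1$ at the vertex. Let $N$ be the flux through the cone up to $S$. By current conservation, this is the particle number inside $S$.

\begin{theorem}\label{cone}
If $\phi=0$ on $S$ and the cone is expanding there, then
\begin{equation}\label{focus}
\frac1{4\pi x^2}\int_S\ln\frac{d\lambda}{dD}\,dA\ \ge\ 4j_0\eta .
\end{equation}
In particular, let the spacetime be spherical and asymptotically flat, with the observer at the center and $\phi=0$ on a sphere of symmetry $S$. Then either the flash fails to reach infinity, or it arrives with
\begin{equation}\label{zinf}
1+z_\infty\ge e^{4j_0\eta}.
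\end{equation}
\end{theorem}

\begin{proof}
On each ray take $r=D/D|_S$. By (\ref{basic}), the mean of $I$ over $S$ is $\eta$. Apply the Lemma with point $2$ on $S$, letting point $1$ tend to the vertex and $j$ to $j_0$. This gives $4j_0I\le\ln(d\lambda/dD)|_S$, whose mean is (\ref{focus}).

In the spherical case $D$ is the areal radius. It is concave in $\lambda$, so if it tends to infinity, then $dD/d\lambda>0$ throughout. The limit of $dD/d\lambda$ is the ratio $1/(1+z_\infty)$ of received to emitted frequency, and this limit does not exceed the value on $S$.
\end{proof}

The particles need only be localized for an instant. If $\phi$ does not vanish on $S$, the last term of (\ref{lemma}) gives the correction.

\subsection{Shape}

For particles at rest in a box, the focusing can be converted into a redshift without spatial symmetry. Let the metric be static, $-V^2dt^2+q$. A \emph{laboratory} is a compact region $L$ of space on which $V>0$, and whose smooth boundary has positive mean curvature. The last condition says that light leaving $L$ is expanding. The redshift across the laboratory is
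\[
1+z=V_+/V_-,\qquad V_+=\max_LV,\quad V_-=\min_LV .
\]
In an asymptotically flat space without horizons, any large enough ball is a laboratory.

A \emph{box} is any open set $U\subset L$ with smooth boundary, of area $4\pi x^2$. The wave function is $\psi=fe^{-i\omega t}$ with $\omega>0$, where $f$ is smooth on $\bar U$ and zero outside $U$. With $u=|f|$,
\begin{equation}\label{number}
4\pi\lp^2N=\omega\int u^2\,\frac{d{\rm vol}}{V}.
\end{equation}

\begin{theorem}\label{shape}
For every box with $\eta\ge1$,
\begin{equation}\label{zlab}
1+z\ge\frac{e^{2j_0\eta}}{300\,\eta}.
\end{equation}
\end{theorem}

\begin{proof}
We first select one ray. Let $y$ be minus the distance to $\partial L$ in the optical metric $q/V^2$. Outside the cut locus, which has measure zero, $L$ is fibered by the shortest optical geodesics to $\partial L$. Their lifts generate the null hypersurface $t=y$, with $d\lambda=V^2dy$. If $r^2d\sigma$ is the physical area element on the level sets of $y$, then $d{\rm vol}/V=r^2dy\,d\sigma$. We have $p>0$ at $\partial L$, and hence along each ray.

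The Ricci tensor of a static metric takes the same value on the two null vectors $\partial_t\pm\partial_y$. Average (\ref{basic}) over them and use $|u'|\le|f'|$, where primes denote $d/dy$. This shows that (\ref{ray}) holds with $\psi$ replaced by $ue^{-i\omega y}$. Since $r'=V^2p$, it reads
\begin{equation}\label{static}
-V^2p'\ge r\,(\omega^2u^2+u'^2),\qquad\text{and}\quad I=\omega\int u^2r^2dy .
\end{equation}

End each ray that meets $U$ at its last exit from $U$, and rescale $r$ and $d\sigma$ so that $r=1$ there. Projection orthogonal to the rays does not increase area, so the area formula gives $\int d\sigma\le4\pi x^2$. By (\ref{number}), $\int I\,d\sigma=4\pi x^2\eta$. Some ray therefore has $I\ge\eta$.

On this ray put
\begin{equation}\label{param}
j=j_0-\frac1{2\eta},\qquad \epsilon=\frac1{14\eta},
\end{equation}
and
\[
\delta=\frac1{50\eta},\quad p_{\rm in}=\frac{\omega}{\delta V_-^2},\quad p_{\rm out}=\frac{\epsilon\omega}{V_+^2},\quad
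\Lambda=\ln\frac{p_{\rm in}}{p_{\rm out}}=\ln\big[700\eta^2(1+z)^2\big].
\]
Since $p$ is monotone, the ray splits into an inner part $p>p_{\rm in}$, a middle part, and an outer part $p<p_{\rm out}$. Some parts may be empty. A star marks the start of the outer part, or the exit point if that part is empty.

On the outer part, (\ref{static}) gives $\int r(\omega^2u^2+u'^2)dy\le\epsilon\omega$. Since $r$ increases to $1$ and $u$ vanishes at the exit,
\[
I_{\rm out}\le\epsilon,\qquad r_*u_*^2\le\int_{\rm out}2r|uu'|\,dy\le\epsilon .
\]
On the middle part, the Lemma then gives $4jI_{\rm mid}\le\Lambda+1$.

For the inner part, use the nondecreasing weight $\chi=\min(1,p_{\rm in}/p)$. There $\omega\,dy=\omega\,dr/(V^2p)\le\delta\chi\,dr$. Along the whole ray, (\ref{ray}) and $r\le1$ imply
\[
\frac{d}{dr}(\chi r^3u^2)\ge2\chi r^2u^2-\chi r^4\Big(\frac{du}{dr}\Big)^2\ge2\chi r^2u^2-\chi\frac{ds}{dr}.
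\]
Up to the starred point, $\int\chi\,ds\le1+\Lambda$. Integrating to that point, we find
\[
I_{\rm in}\le\delta\int^{r_*}\chi r^2u^2dr\le\tfrac12\delta\,(\Lambda+1+\epsilon).
\]

Adding the three parts gives
\[
4j_0\eta-2=4j\eta\le\Lambda+1+4j_0\epsilon+2j_0\delta(\Lambda+1+\epsilon).
\]
If $\Lambda\le4j_0\eta$, the last two terms are at most $0.69$ and $1.03$. In every case, therefore, $\Lambda\ge4j_0\eta-4.72$. This implies (\ref{zlab}), because $700\,e^{4.72}<300^2$.
\end{proof}

Neither theorem has used the wave equation. Both hold whatever the mass and the trapping potential.

\subsection{Mass}

A massive particle cannot exploit an arbitrarily large redshift, because it cannot climb far above the level $mV=\hbar\omega$. In spherical symmetry this gives a bound in which the redshift does not appear.

\begin{theorem}\label{mass}
Let the metric and the wave function be spherically symmetric, and let $\bar U=L$ be a ball in a static spacetime. Suppose that $W\ge(m/\hbar)^2>0$ and that the total energy density is nonnegative. If $\eta\ge1$, then
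\begin{equation}\label{mbound}
\frac{mx}{\hbar}\le750\,\eta^{3/2}e^{-2j_0\eta}.
\end{equation}
\end{theorem}

\begin{proof}
Take $x$ as the unit of length and put $\mu=m/\hbar$. The metric is $V^2(-dt^2+dy^2)+r^2d\Omega^2$, and (\ref{static}) holds on radial rays, with $I=\eta$. The Misner--Sharp mass vanishes at the center and does not decrease outward. Hence $r'\le V$, that is, $V\le1/p$. The wave equation is
\[
(r^2f')'+r^2(\omega^2-V^2W)f=0 .
\]
Multiplying it by $\bar f$ and integrating, we obtain
\begin{equation}\label{energy}
\mu^2\int V^2u^2r^2dy\le\omega\eta .
\end{equation}

Keep (\ref{param}) and split the ray as before, now with $p_{\rm in}=10/\omega$ and $p_{\rm out}=\epsilon^2\mu^2/(\omega\eta)$. By (\ref{static}) and $V\le1/p$,
\[
I_{\rm in}\le\frac1\omega\int_{p_{\rm in}}^\infty\frac{dp}{p^2}=\frac1{10}.
\]
On the outer part, (\ref{static}) gives $\int r^2V^{-2}(\omega^2u^2+u'^2)dy\le p_{\rm out}$. By (\ref{energy}) and the Cauchy--Schwarz inequality,
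\[
\int_{\rm out}r^2u\sqrt{\omega^2u^2+u'^2}\,dy\le\epsilon .
\]
Thus $I_{\rm out}\le\epsilon$ and $r_*^2u_*^2\le2\epsilon$. The middle part is nonempty, since $\eta>\frac1{10}+\epsilon$. There the Lemma gives
\[
4j\big(\eta-\tfrac1{10}-\epsilon\big)\le\ln(1960\,\eta^3/\mu^2)+2 .
\]
The left side is at least $4j_0\eta-3.65$, and $1960\,e^{5.65}<750^2$.
\end{proof}

\subsection{Tails}

Hard walls are an idealization. Under the strong energy condition they can be dropped, together with the restriction to one frequency.

Let the spacetime be static, with a complete, asymptotically flat space without boundary, on which $V>0$ and $V\to1$ at infinity. Let the quanta occupy finitely many smooth modes $f_ke^{-i\omega_kt}$ that vanish at infinity. The occupation numbers are definite, so the stress tensors and currents of the modes add. Let $U$ be any bounded region whose smooth boundary has positive mean curvature and area $4\pi x^2$. Let $N_U$ be the flux of $\mathcal J$ through $U$, and put $1+z_\infty=1/\min_{\bar U}V$.

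\begin{theorem}\label{tails}
If the apparatus obeys the strong energy condition, then
\[
N_U\le\frac{3x^2}{2\lp^2}\,\ln(1+z_\infty).
\]
\end{theorem}

\begin{proof}
Terms quadratic in $f$ or $u=|f|$ are summed over the modes. Einstein's equations and the wave equation give
\begin{align*}
\Box\ln V&\ge(2\omega^2/V^2-W)\,u^2,\\
\tfrac12\Box u^2&=|\nabla f|^2+(W-\omega^2/V^2)\,u^2 .
\end{align*}
So $H=\ln V+\frac12u^2$ obeys
\begin{equation}\label{sub}
V^{-1}{\rm div}(V\nabla H)\ge\omega^2u^2/V^2+|\nabla f|^2 .
\end{equation}
Since $H\to0$ at infinity, the maximum principle gives $H\le0$.

Let $\tau$ be the optical distance to $\partial U$ inside $U$. Multiply (\ref{sub}) by $V\tau$ and integrate by parts, which is allowed because $\tau$ is Lipschitz and vanishes on $\partial U$. In terms of the inward optical geodesics, with $r=1$ on $\partial U$ and primes denoting $d/d\tau$, we get
\begin{equation}\label{avg}
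\int_{\partial U}dA\int r^2\big[\tau(\omega^2u^2+u'^2)+H'\big]d\tau\le0 .
\end{equation}

For each mode and each $T>0$,
\begin{equation}\label{oned}
\int_0^T\tau(\omega^2u^2+u'^2)\,d\tau+\tfrac12u(T)^2\ge\tfrac23\,\omega\int_0^Tu^2d\tau .
\end{equation}
To see this, scale $\omega$ to $1$. Take $w=(4\tau-\tau^2)/6$ for $\tau\le1$ and $w=\frac12$ afterwards. Then integrate
\[
(wu^2)'\ge(w'-w^2/\tau)\,u^2-\tau u'^2,
\]
using $w\le\frac12$ and $\tau+w'-w^2/\tau\ge\frac23$.

Now $H(T)-H(0)\ge\frac12u(T)^2-\ln(1+z_\infty)$. By (\ref{oned}), the integral of the bracket in (\ref{avg}) over $[0,T]$ is at least $\frac23\omega\int_0^Tu^2d\tau-\ln(1+z_\infty)$. The weight $r^2$ decreases inward from $1$, so it is an average of indicator functions of such intervals. Hence (\ref{avg}) and (\ref{number}) give $\frac23\lp^2N_U\le x^2\ln(1+z_\infty)$.
\end{proof}

\subsection{Boxes that do not collapse}

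One might expect a better argument to exclude large $\eta$ altogether. The following construction shows that none can.

\begin{theorem}\label{sharp}
For each $\kappa>2j_0$ there is an $\eta_0$ with the following property. Let $x$ and $N$ satisfy $\eta\ge\eta_0$, and let $0\le mx/\hbar\le e^{-\kappa\eta}$. Then there is a smooth, static, spherical, asymptotically flat metric on $\mathbb R^4$ such that:
\begin{enumerate}
\item $N$ free quanta of mass $m$ occupy the ground state of a ball of areal radius $x$;
\item the apparatus obeys the dominant energy condition;
\item the spacetime is geodesically complete, with no horizon and no closed trapped surface;
\item $1+z\le e^{\kappa\eta}$ across the ball, and $1+z_\infty\le e^{2\kappa\eta}$ from its center to infinity.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The profile.} Equality in the Lemma suggests an area linear in $y$ and the wave function $J_0(y)e^{-it}$. That geometry is singular at $y=0$, so we round it off. For $\alpha>0$, let $R(y)$ be the smooth, odd, increasing function with
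\[
R^2=2\alpha\big(\sqrt{y^2+\alpha^2}-\alpha\big),\qquad
\gamma:=\frac{R}{2R'}=\frac{y\sqrt{y^2+\alpha^2}}{\sqrt{y^2+\alpha^2}+\alpha}.
\]
Then $R'(0)=1$ and $\gamma'(0)=\frac12$. Let $v$ be the smooth even solution of
\[
v''+v'/\gamma+v=0,\qquad v(0)=1 .
\]
Put $E=v^2+v'^2$ and $\nu(y)=\int_0^y\gamma E$. Since $E'=-2v'^2/\gamma$, and $v$ and $v'$ cannot vanish together, we have $0<E\le1$.

For $y\geq0$, the identity $R^2v'=-\int_0^yR^2v$ gives $|v'|\le y$. As $\gamma\ge y/2$, it follows that $|v''|\le3$. When $\alpha\to0$ we have $\gamma\to y$. By the Arzel\`a--Ascoli theorem, $v$ then tends in $C^1_{\rm loc}$ to the bounded solution $J_0$ of Bessel's equation. The first zero $Y$ of $v$ tends to $j_0$, and
\begin{align*}
\nu(Y)&\to\int_0^{j_0}y\,(J_0^2+J_1^2)\,dy=j_0^2J_1(j_0)^2,\\
I_0:=R(Y)^{-2}\int_0^YR^2v^2dy&\to\tfrac12j_0J_1(j_0)^2 .
\end{align*}
The ratio of these limits is $2j_0$. We can therefore fix $\alpha>0$, $\beta\in(0,\frac12)$ and $Y_1>Y$ such that
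\begin{equation}\label{choice}
\nu(Y_1)<\kappa(1-\beta)I_0 .
\end{equation}
Choose the unit of length so that $R(Y)=x$, and put $K=\eta/[(1-\beta)I_0]$. All estimates below are for $K\to\infty$, uniformly in $m$.

\emph{The interior.} For $y\le Y$ take the metric
\begin{equation}\label{interior}
V^2(-dt^2+dy^2)+R^2d\Omega^2,\qquad V=e^{K\nu}.
\end{equation}
It is smooth at the center. The radial wave equation is the Dirichlet eigenvalue problem for the fixed metric $dy^2+R^2d\Omega^2$, with potential $(mV/\hbar)^2$. By (\ref{choice}), this potential tends uniformly to zero. Without it, the ground state is $v$, with simple eigenvalue $1$. Perturbation theory and elliptic estimates then show that the ground state, normalized to $N$ quanta, has
\[
\omega=1+o(1),\qquad f=\sqrt{(1-\beta)K}\,\big(v+o(1)\big)\quad\text{in }C^1 .
\]

Let $\rho$, $P_r$ and $P_t$ denote $8\pi G$ times the energy density and the radial and tangential pressures. For (\ref{interior}) their total values are given by
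\begin{align*}
\tfrac12V^2(\rho+P_r)&=KE-R''/R,\\
\tfrac12V^2(\rho-P_r)&=\big[e^{2K\nu}-(RR')'\big]/R^2,\\
V^2P_t&=K(\gamma'E-2v'^2)+R''/R .
\end{align*}
The quanta contribute $(1-\beta)KE$, $0$ and $(1-\beta)K(v^2-v'^2)$ to these three lines, up to $o(K)$. We define the apparatus as the remainder. Its contributions, divided by $K$, are
\begin{align*}
\mathsf A&=\beta E+o(1),\\
\mathsf B&\ge(2\nu+2K\nu^2)/R^2+o(1),\\
\mathsf C&=(\gamma'-1)E+\beta(v^2-v'^2)+o(1).
\end{align*}
The errors are uniform on $[0,Y]$, because $R''/R$ and $[1-(RR')']/R^2$ are bounded.

The dominant energy condition requires $\mathsf A\ge0$, $\mathsf B\ge0$ and $\mathsf A+\mathsf B\ge|\mathsf C|$. The first two hold for large $K$, since $E$ and $2\nu/R^2$ are continuous and positive on $[0,Y]$. At $y=0$ the $K$-independent terms of the three expressions are $\beta$, $\frac12$ and $\beta-\frac12$, which satisfy the third inequality with margin $2\beta$. It therefore holds on a fixed neighborhood of the center. On the rest of $[0,Y]$, $\mathsf B\to\infty$ uniformly while $\mathsf C$ stays bounded.

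\emph{The exterior.} For $R\ge x$ use a metric
\[
-he^{2s}dt^2+dR^2/h+R^2d\Omega^2 .
\]
With dots denoting $d/dR$, its source is
\begin{gather*}
\rho=\frac{1-h-R\dot h}{R^2},\qquad \rho+P_r=\frac{2h\dot s}{R},\\
P_t=\frac{\ddot h}2+\frac{\dot h}R+\frac32\dot h\dot s+h\Big(\ddot s+\dot s^2+\frac{\dot s}R\Big).
\end{gather*}
The continuation of (\ref{interior}) past the wall has $h_K=R'^2e^{-2K\nu}$ and $s_K=2K\nu-\ln R'$. Put $x_1=R(Y_1)$, and fix three smooth functions of $R$ with values in $[0,1]$:
\begin{itemize}
\item $\chi_1=1$ near $R=x$, and $\chi_1=0$ for $R\ge x_1$;
\item $\chi_2=1$ for $R\le2x_1$, and $\chi_2=0$ for $R\ge3x_1$;
\item $\theta=0$ for $R\le x_1$, $0<\theta<1$ on $(x_1,4x_1)$, and $\theta=1$ for $R\ge4x_1$.
\end{itemize}
Let $g=\exp\big(-2\int_{x_1}^R\theta\,dR/R\big)$, and define
\[
\dot s=\chi_1\dot s_K,\quad s(x)=s_K(x),\qquad
h=\chi_2h_K+\frac1R\int_{x_1}^R(1-g)\,dR .
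\]
This joins smoothly to the interior, and $h>0$ everywhere. For large $K$ we have $\dot s\ge0$, so $\rho+P_r\ge0$. The second term of $h$ vanishes for $R\le x_1$, and $\dot s$ vanishes for $R\ge x_1$. Therefore
\[
(\rho,P_r,P_t)=\frac g{R^2}\,(1,-1,\theta)+O\big(K^2e^{-2K\nu(Y)}\big),
\]
with no error for $R\ge3x_1$. On $[x,3x_1]$ the function $\theta$ is bounded away from $1$. The dominant energy condition thus holds throughout the exterior for large $K$. Beyond $4x_1$ we have $g\propto R^{-2}$, and the metric is Reissner--Nordstr\"om.

\emph{Global properties.} Space is complete, and the lapse lies between two positive constants. The spacetime is therefore globally hyperbolic and has no horizon. Conservation of Killing energy bounds the velocity along every geodesic, which gives completeness. Penrose's theorem then excludes closed trapped surfaces. Finally,
\[
\ln(1+z)=K\nu(Y),\qquad \ln(1+z_\infty)=s(x_1)\le2K\nu(Y_1)+O(1),
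\]
and the redshift bounds follow from (\ref{choice}).
\end{proof}

These spacetimes satisfy the hypotheses of Theorems \ref{cone}, \ref{shape} and, for $m>0$, \ref{mass}. So none of the exponents in (\ref{zinf}), (\ref{zlab}) and (\ref{mbound}) can be improved.

\begin{corollary}
Let $x_{\min}(m)$ be the infimum of $x$ over the static spherical boxes described in Theorem \ref{mass}, with $N=1$ and any $\eta$. As $m/m_{\rm P}\to0$,
\[
x_{\min}(m)=\big(1+o(1)\big)\,\lp\sqrt{\frac{2j_0}{\ln(m_{\rm P}/m)}}\,.
\]
\end{corollary}

\begin{proof}
Here $x=\lp\eta^{-1/2}$. By (\ref{mbound}), either $\eta<1$ or $m/m_{\rm P}\le750\,\eta^2e^{-2j_0\eta}$. Hence $2j_0\eta\le(1+o(1))\ln(m_{\rm P}/m)$. Conversely, for any $\kappa>2j_0$ and small enough $m$, Theorem \ref{sharp} applies with $\eta=\kappa^{-1}\ln(m_{\rm P}/m)$.
\end{proof}

\section{What is left of the minimal length?}

At moderate redshift the traditional conclusion is now a theorem. By (\ref{zlab}), a static laboratory with $z\le2$ admits no box, of any shape, with $x\le0.8\sqrt N\,\lp$. Smaller boxes quickly become useless to a distant observer. By (\ref{zinf}), one particle in a sphere with $x=\lp$ already requires $1+z_\infty>1.5\times10^4$. By (\ref{mbound}), a particle with $m=10^{-17}m_{\rm P}$, about the mass of the Higgs boson, needs a static spherical box with $x>0.3\,\lp$ at any redshift.

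The traditional mechanism, however, is not inevitable. In Theorem \ref{sharp} the mass measured at infinity is a multiple of $x/G$ that does not depend on $\eta$. For large $\eta$ it is far below the flat-space estimate $N\hbar/x$. The quanta sit deep in a long throat, supported by radial tension, and their energy is redshifted before it reaches the boundary. This is the effect that the three-line argument omits.

The results have definite limits.
\begin{itemize}
\item Size is measured by boundary area, as in the Schwarzschild criterion. The proper depth of the boxes of Theorem \ref{sharp} is much greater than $x$.
\item The apparatus of Theorem \ref{sharp} is specified by its stress tensor, which is bounded and jumps at the wall to take up the pressure of the quanta. We give no microscopic model for it and do not claim stability.
\item The constant in Theorem \ref{tails} is not claimed to be sharp.
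\item The quanta are scalar and the metric is classical. Vacuum polarization is either neglected or counted in the apparatus, subject to the energy condition.
\end{itemize}

For $N=1$ and $x<\lp$, a classical metric is as questionable here as in the original argument. But the examples depend on $N$ and $x$ only through $\eta$ and an overall scale, and their curvature is $O(\eta/x^2)$. At fixed $\eta$ and large $N$, the curvature is far below the Planck scale.

Space may well be granular. Within this model, though, the Heisenberg principle and Einstein's equations impose an exponential redshift below the Planck area, and no universal smallest area.

\subsubsection*{Bibliographical note}

For the minimal length argument see \cite{bronstein,mead,dfr,cgh}. The use of the Raychaudhuri equation on a light cone in this problem is due to \cite{dmp}. Estimating a flux ray by ray follows the work on Bousso's entropy bound \cite{bousso,fmw}, which assumes local inequalities between the flux and the stress tensor. No such assumption is made here. The projection of a region onto a screen along light rays, used in Theorem \ref{shape}, comes from \cite{screen}. In spherical symmetry, (\ref{ray}) is a standard constraint of the Einstein--scalar system \cite{christodoulou}.

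Exponential costs for large excursions of a scalar field were found in \cite{nicolis}, and a Raychaudhuri bound on such excursions in \cite{hw}. These concern the value of the field, whereas we bound the particle number. Area bounds on the entropy of static matter are derived from the Tolman mass in \cite{av}. Curved initial data that exceed the entropy bound, and evolve into black holes, appear in \cite{hr}. Away from the center, the apparatus in the throat of Theorem \ref{sharp} is close to Letelier's cloud of strings \cite{letelier}.

\end{document}
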